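# Tight Security Bounds for Laser-Phase-Noise Quantum Random Number Generators with Intrinsic Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Compact quantum random number generators based on laser phase noise produce strongly correlated raw data. The existing evaluation of these correlations treats the detected signal as a Gaussian Markov process, although it is neither Gaussian nor Markovian. In this work, we remove both approximations. Against an adversary who knows the electronic noise and all earlier samples, we prove a composable finite-size security bound and a converse that applies to every extractor. The two meet for long blocks and fine digitization, at every delay, sampling period and linewidth. For the parameters of Gao et al., the bound certifies 6.31 bits per sample without electronic noise and 5.02 bits with it, compared with their estimates of 5.80 and 4.51 bits. No extractor can sustain more than 6.39 and 5.15 bits, respectively. We also show that the earlier formula can overestimate the extractable randomness, and that a half-integer ratio of delay to sampling period can yield more randomness than uncorrelated sampling.

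## Introduction

Quantum random number generators (QRNGs) based on laser phase noise need only a laser, an unbalanced interferometer and a photodetector [2,3]. Their randomness is usually evaluated from the distribution of one sample [3–5]. This is justified when successive samples probe disjoint intervals of the phase evolution. It fails once the sampling period is shorter than the interferometer delay.

Gao et al. [1] recently derived the exact autocorrelation in this regime. They then estimated the conditional min-entropy by treating the signal as Gaussian and conditioning on its nearest neighbor. Neither step gives a security bound. Overlapping phase increments form a moving average, so older samples carry additional information. The sinusoidal response also compresses and folds the phase distribution near its turning points.

Related tools exist in other settings. Gehring et al. [6] and Bruynsteen et al. [7] condition on the entire past through the power spectrum, for vacuum-noise generators whose output is Gaussian. Geiger and Kubin [8] describe how a memoryless nonlinearity changes a differential entropy rate, and our rate formula builds on their identity. Magland [9] gives an approximation and a numerical estimator for the entropy rate of quantized Gaussian processes. To our knowledge, no earlier work provides a finite-size security proof or a matching converse for the correlated phase-noise generator.

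In this work, we provide both within the physical model of Ref. [1]. We first calculate the phase uncertainty that remains after the entire past is known. We then determine the extractable rate and give a key-length formula for finite blocks. Finally, we evaluate the bounds at the published experimental parameters.

## THEORY MODEL AND SECURITY BOUNDS

### Physical model

Let $T_d$ be the delay, $T_s$ the sampling period and $\tau_c$ the coherence time. Let $A$ be the fringe amplitude and $\Delta$ the step of the analog-to-digital converter (ADC). Define

$$s^2=\frac{2T_s}{\tau_c},\qquad r=\frac{T_d}{T_s},\qquad \sigma^2=rs^2,\qquad \delta=\frac{\Delta}{A}. \tag{1}$$

We take $r\ge1$, since for $T_s>T_d$ the samples have the same law as for $T_s=T_d$. Write $r=L+\alpha$ with $L$ an integer and $0\le\alpha<1$. Set $\kappa=\sqrt{\alpha(1-\alpha)}$ and $m=\lceil r\rceil$.

With time measured in units of $T_s$, the laser phase $\phi$ is a Wiener process with variance $s^2$ per unit time. At the quadrature point, the raw data $Y_j$ are given by

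$$\Theta_j=\phi(j)-\phi(j-r),\qquad X_j=\sin\Theta_j,\qquad Y_j=Q(AX_j+E_j). \tag{2}$$

Here $Q$ is the uniform ADC. The electronic noise $E$ is independent of $\phi$ and small enough that the ADC does not clip. Its distribution and correlations are otherwise arbitrary. We write $Y^n=(Y_1,\dots,Y_n)$, and $\Theta\sim N(0,\sigma^2)$ denotes a single phase sample.

The adversary's information $Z$ consists of the whole noise sequence and all earlier phases $\Theta_j$, $j\le0$. An extractor maps $Y^n$ and an independent public seed to $\ell$ bits. It is *$\varepsilon$-secure* if the joint law of the output, the seed and $Z$ is within total variation distance $\varepsilon$ of that with an independent uniform output. Since $Z$ determines all earlier raw data, the errors of consecutive blocks add.

Let $\ell_n(\varepsilon)$ be the largest $\varepsilon$-secure output length. The lower and upper extractable rates are

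$$\mathcal R_-=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac{\ell_n(\varepsilon)}n,\qquad \mathcal R_+=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac{\ell_n(\varepsilon)}n. \tag{3}$$

For comparison, the nearest-neighbor estimate in Eqs. (9) and (16) of Ref. [1] is

$$H_{\rm NN}=\log_2\frac{\sqrt{\pi(1-e^{-2\sigma^2})(1-\rho^2)}}{\delta},\qquad \rho=\frac{\sinh(\sigma^2-s^2)}{\sinh\sigma^2}. \tag{4}$$

### Phase memory and folding

The fresh phase uncertainty in each sample is the innovation variance $v=\mathrm{Var}(\Theta_1\mid\Theta_j,\ j\le0)$.

**Proposition 1.** *If $r$ is an integer, then $v=s^2$. Otherwise,*

$$\ln\frac v{s^2}=\frac1\pi\int_0^\pi\ln(1+2\kappa\sin x)\,dx-\eta, \tag{5}$$

*where*

$$\eta=\frac4\pi\int_0^1\arctan\!\left[\frac{\kappa y^{2L+1}(1-y^2)}{\alpha+(1-\alpha)y^2-y^{2L+2}}\right]\frac{dy}y,\qquad 0\le\eta\le\frac{4\pi\kappa}{3(4r^2-1)}. \tag{6}$$

Conditioning on one neighbor leaves the variance $s^2(2-1/r)$, which is almost twice the true value for large integer $r$.

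The integral in Eq. (5) is largest for half-integer $r$. It then equals $4G/\pi-\ln2\simeq0.47310$, where $G$ is Catalan's constant. For these $r$, the quantity $2v/s^2$ is also the spanning-tree growth rate of a circulant graph, and its limit $e^{4G/\pi}$ is known in that setting [11].

The detector does not reveal on which branch of the sine the phase lies. Let $B_j$ be the integer nearest to $\Theta_j/\pi$. The *folding loss*, which is the information loss rate of Ref. [8], is

$$\Lambda=\lim_{k\to\infty}\frac{H(B^k\mid X^k)}k=\inf_k\frac{H(B^k\mid X^k)}k. \tag{7}$$

The two expressions agree by subadditivity.

**Proposition 2.** *The folding loss obeys $0\le\Lambda\le\mu+(1+\mu)\log_2(1+\mu)-\mu\log_2\mu$, where*

$$\mu=\min\left\{\sum_{b\ge1}\mathrm{erfc}\frac{(2b-1)\pi}{\sqrt8\,\sigma},\ \frac{4s}{\pi^{3/2}}\right\}. \tag{8}$$

Thus $\Lambda$ is exponentially small in $\tau_c/T_d$ for a compact device. It also vanishes as $T_s/\tau_c\to0$, uniformly in the delay. Both propositions are proved in Appendix A.

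### Entropy evaluation

**Accounting for the entire past.** Define

$$\mathcal R_0=\log_2\frac{\sqrt{2\pi e\,v}}{\delta}+\mathbb E\log_2|\cos\Theta|-\Lambda. \tag{9}$$

The middle term describes the compression by the sine. The Fourier series of $\ln|\cos\theta|$ gives

$$\mathbb E\ln|\cos\Theta|=-\ln2-\sum_{\nu\ge1}\frac{(-1)^\nu}{\nu}e^{-2\nu^2\sigma^2}. \tag{10}$$

By the identity of Ref. [8], $\mathcal R_0$ is the differential entropy rate of $X$ minus $\log_2\delta$. Our first main result shows that it determines the secure output rate (see Appendices B and C).

**Theorem 1.** *For all $s>0$, $r\ge1$ and $\delta\le1/4$,*

$$\mathcal R_0\le\mathcal R_-\le\mathcal R_+\le\mathcal R_0+\Gamma, \tag{11}$$

*where $\Gamma$ does not depend on the noise and tends to zero as $\delta\to0$ at fixed $s$ and $r$. For non-integer $r$, with $F(\theta)=1/(\cos^2\theta+\delta)$, one may take*

$$\Gamma\ln2=\mathbb E\ln\!\left(1+\frac{\delta}{\cos^2\Theta}\right)+\frac{6.1\,\delta^2}{2\pi^2}\left[\frac{\mathbb EF(\Theta)}{2\kappa^2s^2}+\mathbb EF''(\Theta)\right]. \tag{12}$$

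*For integer $r$, the second term is replaced by the right-hand side of Eq. (C6).*

Electronic noise therefore affects the high-resolution rate only through the ADC step chosen to accommodate it.

**Finite blocks.** A practical device needs an explicit output length. For $0<t<1$, define

$$C(t)=\mathbb E|\cos\Theta|^{-t},\qquad \Lambda_k(t)=\frac1{kt}\log_2\inf_q\mathbb E\,q(B^k\mid X^k)^{-t}. \tag{13}$$

The infimum runs over positive conditional distributions $q$ of the branch labels. Choosing $q(b\mid x)\propto P(B_1=b)^{1/(1+t)}$ gives the explicit bound

$$\Lambda_1(t)\le\frac{1+t}t\log_2\sum_bP(B_1=b)^{1/(1+t)}. \tag{14}$$

**Theorem 2.** *Let $0<t<1$ and $0<\varepsilon<1$, and let $k$ divide $n$. Two-universal hashing of $Y^n$ to $\ell$ bits is $\varepsilon$-secure whenever*

$$\ell\le n\,h_k(t)-\frac{4m}t\log_2\frac2\varepsilon-2\log_2\frac1\varepsilon, \tag{15}$$

*where*

$$h_k(t)=\log_2\frac{\sqrt{2\pi v}}\delta+\frac mt\log_2\!\left(1+\frac t{2m}\right)-\frac{\log_2C(t)}t-\Lambda_k(t). \tag{16}$$

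The proof in Appendix B bounds the smooth min-entropy of the whole block. It uses no small-angle or small-bin approximation. It also covers an ADC with unequal bins if $\Delta$ is the widest bin.

**Necessity of smoothing.** Rare trajectories stay near a turning point, where one ADC bin covers a wide range of phases. They limit the unsmoothed min-entropy (see Appendix D).

**Proposition 3.** *Suppose that $E=0$ and that the top ADC bin is $[A-\Delta,A]$. With $w_0=\arccos(1-\delta)$,*

$$H_{\min}(Y^n)\le-n\log_2\mathrm{erf}\frac{w_0}{\sqrt2\,\sigma}+\frac{\pi^2(n-1+r)}{8r\sigma^2\ln2}. \tag{17}$$

Per sample, this bound grows as $\frac12\log_2(1/\delta)$, whereas Eq. (4) grows as $\log_2(1/\delta)$. The same halving is known for single samples with a uniformly random phase [14].

## APPLICATION TO A REPORTED DEVICE

### Parameters

Gao et al. use $T_d=5.25$ ns, $T_s=0.5$ ns, $\tau_c=53.05$ ns and an 8-bit ADC. Hence $r=10.5$, $s^2=1/53.05$ and $m=11$.

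Their noiseless case has $\delta=2^{-7}$. Their noisy case has Gaussian noise at a signal-to-noise ratio of 20 dB and an ADC range of $\pm6$ standard deviations of the total signal, so $\delta=0.019045$. Clipping then requires a noise excursion of more than 35 noise standard deviations. This adds less than $2^{-800}$ to the error of the blocks considered below.

We apply Theorem 2 with $n=2^{20}$, $\varepsilon=2^{-100}$, $k=1$ and $t=0.2$. Appendix E lists the intermediate values.

### Results and discussion

**Table 1.** Randomness in bits per sample.

| Case | Estimate of Ref. [1] | Certified by Theorem 2 | Optimal rate, by Theorem 1 |
|---|---|---|---|
| No electronic noise | 5.80 | **6.31** | between 6.35 and 6.39 |
| Electronic noise | 4.51 | **5.02** | between 5.06 and 5.15 |

The certified output exceeds the earlier estimate by about half a bit per sample and is within 3% of the optimal rate. With a shorter block of $2^{16}$ samples, Eq. (15) still gives 5.99 bits in the noiseless case. The output lengths proposed in Ref. [1] are therefore safe at this operating point if the blocks are long enough.

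Equation (4) is nevertheless not a valid security bound, for two reasons.

First, it does not bound the min-entropy of a block. At the same noiseless parameters, Proposition 3 gives $H_{\min}(Y^n)/n<3.04$ for large $n$, far below 5.80.

Second, it can exceed what any extractor can produce. As $r\to\infty$ through the integers, $v=s^2$, $\rho\to e^{-s^2}$ and $\mathbb E\log_2|\cos\Theta|\to-1$. Using $\Lambda\ge0$ and $1-e^{-2s^2}\ge2s^2e^{-s^2}$, Theorem 1 gives

$$\liminf_{r\to\infty}\ \lim_{\delta\to0}\,(H_{\rm NN}-\mathcal R_+)\ge1-\frac{1+s^2}{2\ln2}. \tag{18}$$

For the laser and sampling rate above, this overestimate exceeds 0.26 bit per sample.

Proposition 1 also gives a design rule. A half-integer delay adds up to about 0.34 bit to the first term of Eq. (9), while a short delay keeps the other losses small. At the same $s$ and $\delta$, the choice $r=3.5$ gains at least 0.3097 bit in the first term and loses less than 0.0494 bit in the other two. Its rate $\mathcal R_0$ thus exceeds that of the uncorrelated design $r=1$ by more than 0.26 bit per sample.

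These results concern the model of Ref. [1]. It assumes trusted Wiener phase noise, calibrated parameters, a locked interferometer, instantaneous detection and classical side information. Certifying hardware also requires accounting for technical phase noise and detector bandwidth. Finite bandwidth may in particular reduce the half-integer gain.

## CONCLUSION

We have determined the high-resolution extractable rate of the correlated laser-phase-noise QRNG. It is set by the innovation variance of the phase, the compression by the interferometer and the folding loss. An explicit finite-size bound approaches this rate, and a converse shows that no extractor can exceed it by more than a vanishing digitization term. At the reported parameters, the result replaces an approximate estimate with a larger, proven output length. Extending the converse to a band-limited detector remains open.

## Data Availability

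No experiments or simulations were performed. All numerical values are evaluations of the stated formulas.

## Appendices

### Appendix A. Innovation variance and folding loss

**Proof of Proposition 1.** The covariance of $\Theta_j$ at integer lag $\nu$ is

$$s^2(r-|\nu|)_+=s^2\big[(1-\alpha)(L-|\nu|)_++\alpha(L+1-|\nu|)_+\big].$$

Summing the two Fejér kernels gives the spectral density

$$S(\omega)=s^2\,\frac{2-2\,\mathrm{Re}\big[e^{iL\omega}(1-\alpha+\alpha e^{i\omega})\big]}{2-2\cos\omega}. \tag{A1}$$

The Kolmogorov–Szegő theorem [10] states that

$$\ln v=\lim_{n\to\infty}\frac1n\ln\det\Sigma=\frac1{2\pi}\int_0^{2\pi}\ln S(\omega)\,d\omega, \tag{A2}$$

where $\Sigma$ is the covariance matrix of $\Theta^n$. For every positive integer $L$, the function $\ln(2-2\cos L\omega)$ has mean zero. This removes the denominator of Eq. (A1) and proves the integer case.

For $0<\alpha<1$, set $y=e^{i\omega/2}$ and

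$$c=1+2\kappa\sin\frac\omega2,\qquad \zeta(y)=y^{2L+1}\frac{\sqrt{1-\alpha}+i\sqrt\alpha\,y}{\sqrt{1-\alpha}\,y+i\sqrt\alpha}.$$

The factorization $c=(\sqrt{1-\alpha}-i\sqrt\alpha\,y)(\sqrt{1-\alpha}+i\sqrt\alpha/y)$ gives $c\zeta=e^{iL\omega}(1-\alpha+\alpha e^{i\omega})$ and $c|\zeta|^2=2-c$. The numerator in Eq. (A1) therefore equals $c|1-\zeta|^2$. The mean of $\ln c$ is the integral in Eq. (5).

It remains to average $\ln|1-\zeta|^2$. The only pole of $\zeta$ lies in the lower half-plane. On the upper unit semicircle $|\zeta|^2=(2-c)/c$, and on $[-1,1]$ we have $|\zeta|\le y^{2L}$. By the maximum principle, $|\zeta|<1$ on the closed upper half-disc except at $y=\pm1$.

Hence $\ln(1-\zeta)/y$ is analytic there, apart from integrable logarithmic singularities at $\pm1$. We deform the semicircle to the diameter and use $\zeta(-y)=\overline{\zeta(y)}$ for real $y$:

$$\frac1{2\pi}\int_0^{2\pi}\ln|1-\zeta|^2d\omega=2\,\mathrm{Re}\,\frac1{\pi i}\int_1^{-1}\ln(1-\zeta)\frac{dy}y=-\frac4\pi\int_0^1\arg(1-\zeta)\frac{dy}y.$$

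For real $y$,

$$\zeta=\frac{y^{2L+2}-i\kappa y^{2L+1}(1-y^2)}{\alpha+(1-\alpha)y^2},$$

which gives the formula for $\eta$.

Now put $y=e^{-x}$. The weighted arithmetic–geometric mean inequality gives $\alpha+(1-\alpha)y^2\ge y^{2(1-\alpha)}$. The argument of the arctangent thus lies between $0$ and $2\kappa\sinh x/(e^{2rx}-1)$. Consequently,

$$0\le\eta\le\frac{8\kappa}\pi\int_0^\infty\frac{\sinh x\,dx}{e^{2rx}-1}=\frac{8\kappa}\pi\sum_{\nu\ge1}\frac1{4r^2\nu^2-1}\le\frac{4\pi\kappa}{3(4r^2-1)}.\qquad\square$$

**Proof of Proposition 2.** Let $N$ be an integer random variable with $\mathbb E|N|\le\mu$. Its sign contributes at most $P(N\ne0)\le\mu$ bits. Its modulus has at most the entropy of a geometric variable with mean $\mu$. Therefore

$$H(N)\le\mu+(1+\mu)\log_2(1+\mu)-\mu\log_2\mu.$$

The loss $\Lambda$ is at most the entropy rate of $B$, which is at most both $H(B_1)$ and $H(B_1-B_0)$. The first entry in Eq. (8) equals $\mathbb E|B_1|$. It remains to show that the second bounds $\mathbb E|B_1-B_0|$.

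The variables $M=(\Theta_0+\Theta_1)/2$ and $d=|\Theta_1-\Theta_0|/2$ are independent, and $\mathbb Ed=s/\sqrt\pi$. The quantity $|B_1-B_0|$ counts the turning points $(b+\frac12)\pi$ within distance $d$ of $M$.

If $d>\pi/2$, this count is at most $2d/\pi+1\le4d/\pi$. If $d\le\pi/2$, cut $[0,\infty)$ at the points $(b+\frac12)\pi+d$, $b\ge0$. Each piece has length at least $\pi/2$, and the count is one exactly when $|M|$ lies in the last $2d$ of a piece. The density of $|M|$ is decreasing, so the mean count is again at most $4d/\pi$. Averaging over $d$ gives $4s/\pi^{3/2}$. $\square$

### Appendix B. Finite-size security and achievability

**Proof of Theorem 2.** Put $u=t/(4m)$. Given $Z=z$, the vector $\Theta^n$ has a Gaussian density $p_z$. Each successive conditional variance equals $v$, so its covariance determinant is $v^n$. A Gaussian integral gives

$$\mathbb E\,p_Z(\Theta^n)^{2u}=(2\pi v)^{-nu}(1+2u)^{-n/2}. \tag{B1}$$

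Divide the block into frames of $k$ samples. Fix $q$ as in Eq. (13), write $q_i$ for its value on frame $i$, and define

$$g(\theta^n)=\delta^{-n}\prod_{j=1}^n|\cos\theta_j|\prod_{i=1}^{n/k}q_i.$$

For fixed $z$, let $\Omega_y$ be the set of phases that produce the raw string $y$. The corresponding values of $x^n$ lie in a box of volume at most $\delta^n$. Substituting $x_j=\sin\theta_j$ on each branch and summing $q$ over the branches gives $\int_{\Omega_y}g\le1$. Hölder's inequality then yields

$$P(y\mid z)^{1+u}\le\left(\int_{\Omega_y}p_z^{1+u}g^{-u}\right)\left(\int_{\Omega_y}g\right)^u\le\int_{\Omega_y}p_z^{1+u}g^{-u}.$$

We sum over $y$, average over $z$, and apply Hölder's inequality with exponents $2,4,4$:

$$\mathbb E\,P(Y^n\mid Z)^u\le\delta^{nu}\big(\mathbb Ep_Z^{2u}\big)^{1/2}\Big(\mathbb E\prod_j|\cos\Theta_j|^{-4u}\Big)^{1/4}\Big(\mathbb E\prod_iq_i^{-4u}\Big)^{1/4}. \tag{B2}$$

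Following Hoeffding's method for $m$-dependent variables [15], split the indices into residue classes modulo $m$. Samples in one class depend on non-overlapping Wiener increments and are independent. The same holds for frames. Hölder's inequality across the $m$ classes gives

$$\mathbb E\prod_j|\cos\Theta_j|^{-4u}\le C(t)^{n/m},\qquad \mathbb E\prod_iq_i^{-4u}\le\big(\mathbb Eq_1^{-t}\big)^{n/(km)}. \tag{B3}$$

Combining Eqs. (B1)–(B3) and taking the infimum over $q$, we obtain

$$\mathbb E\,P(Y^n\mid Z)^u\le2^{-un\,h_k(t)}. \tag{B4}$$

The last step is the standard passage from Rényi entropy to smooth min-entropy [12]. Set $K=nh_k(t)-u^{-1}\log_2(2/\varepsilon)$. By Markov's inequality, the event $P(Y^n\mid Z)>2^{-K}$ has probability at most $\varepsilon/2$.

After this event is removed, all conditional probabilities are at most $2^{-K}$. The leftover hash lemma [13] bounds the hashing error of such a subnormalized distribution by $\frac12\,2^{(\ell-K)/2}$. Under Eq. (15), this is at most $\varepsilon/2$, so the total error is at most $\varepsilon$. $\square$

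**Lower bound in Theorem 1.** Discarding fewer than $k$ samples and letting $n\to\infty$ gives $\mathcal R_-\ge h_k(t)$. Choose $q$ to be the true conditional law of $B^k$ given $X^k$. For $t<1$, Jensen's inequality and the Gaussian tails give

$$\mathbb Eq^{-t}\le\sum_{b^k}P(B^k=b^k)^{1-t}<\infty.$$

Also $C(t)<\infty$. Both moment generating functions can therefore be differentiated at $t=0$, and

$$\liminf_{t\to0}h_k(t)\ge\log_2\frac{\sqrt{2\pi ev}}\delta+\mathbb E\log_2|\cos\Theta|-\frac{H(B^k\mid X^k)}k.$$

Letting $k\to\infty$ gives $\mathcal R_-\ge\mathcal R_0$. $\square$

### Appendix C. Upper bound for arbitrary extractors

An $\varepsilon$-secure output can be coupled to an ideal uniform string so that the two differ with probability at most $\varepsilon$. Fano's inequality gives

$$(1-\varepsilon)\ell\le H(Y^n\mid Z)+1\le H(Y^n\mid E)+1. \tag{C1}$$

It suffices to bound $H(Y^n)$ uniformly over fixed noise sequences. In the rest of this appendix, $H$ and the differential entropy $h$ are in nats.

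**Cell widths.** The pair $(B_j,Y_j)$ confines $\Theta_j$ to an interval $I$ within one branch. Let $w_j$ be its length, and put $c_j=|\cos\Theta_j|$. We have $\int_I|\cos\theta|\,d\theta\le\delta$, with equality unless $I$ ends at a turning point.

Since $|\cos\theta|$ is concave on a branch, this integral is at least $w_jc_j/2$ and at least $1-\cos w_j$. The first bound gives $w_j^2c_j^2\le4\delta^2$. For $\delta\le1/4$, the second gives $w_j^2\le2.1\,\delta$. Hence

$$w_j^2\le6.1\,\delta^2F(\Theta_j). \tag{C2}$$

If the integral equals $\delta$, then $\delta\le w_j\sqrt{c_j^2+2\delta}$, because $\cos^2\theta$ varies by at most $2\delta$ on $I$. If $I$ ends at a turning point, then $w_j\ge c_j$. In both cases,

$$\frac\delta{w_jc_j}\le1+\frac\delta{c_j^2}. \tag{C3}$$

**Entropy decomposition.** Let $\Theta'$ be uniform on the product of the $n$ intervals containing $\Theta^n$. Then

$$h(\Theta')=H(B^n,Y^n)+\sum_j\mathbb E\ln w_j.$$

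Define $D_n=h(\Theta')-h(\Theta^n)$. This is the average relative entropy of the law of $\Theta^n$ within a box with respect to the uniform law on that box.

For fixed noise, $Y^n$ is a function of $X^n$. Thus $H(B^n\mid Y^n)\ge H(B^n\mid X^n)\ge n\Lambda\ln2$. Together with Eq. (C3), this gives

$$\frac{H(Y^n)}n\le\frac{h(\Theta^n)}n-\ln\delta+\mathbb E\ln|\cos\Theta|-\Lambda\ln2+\mathbb E\ln\!\left(1+\frac\delta{\cos^2\Theta}\right)+\frac{D_n}n. \tag{C4}$$

By Eq. (A2), the first four terms converge to $\mathcal R_0\ln2$. It remains to bound $D_n$.

**Non-integer delay.** The uniform probability measure $U$ on an interval of length $w$ satisfies the logarithmic Sobolev inequality [16]

$$\int f^2\ln f^2\,dU\le\frac{2w^2}{\pi^2}\int(f')^2\,dU\qquad\text{when }\int f^2dU=1.$$

This inequality tensorizes over boxes. Applying it to the square root of the conditional density in each box gives

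$$D_n\le\frac1{2\pi^2}\sum_j\mathbb E[w_j^2V_j^2],\qquad V=\Sigma^{-1}\Theta^n. \tag{C5}$$

Put $J_j=\mathrm{Var}\,V_j$. Since $\mathrm{Cov}(V_j,\Theta_j)=1$, Gaussian regression gives $\mathbb E[V_j^2\mid\Theta_j]=J_j-\sigma^{-2}+\sigma^{-4}\Theta_j^2$. Equation (C2) and two integrations by parts then yield

$$\mathbb E[w_j^2V_j^2]\le6.1\,\delta^2\big(J_j\,\mathbb EF+\mathbb EF''\big).$$

To bound $J_j$, let $\psi$ be the sum of two piecewise linear tents. The first has height $\frac12$ at time $j$ and support $[j-\alpha,\,j+1-\alpha]$. The second has height $-\frac12$ at time $j-r$ and support $[j-L-1,\,j-L]$. The supports are disjoint.

The variable $\xi=s^{-2}\int\psi'\,d\phi$ satisfies $\mathrm{Cov}(\xi,\Theta_i)=\psi(i)-\psi(i-r)$, which is one for $i=j$ and zero otherwise. Thus $V_j$ is the orthogonal projection of $\xi$ onto the span of $\Theta_1,\dots,\Theta_n$, and

$$J_j\le\mathrm{Var}\,\xi=\frac1{2s^2}\left(\frac1\alpha+\frac1{1-\alpha}\right)=\frac1{2\kappa^2s^2}.$$

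This proves Eq. (12). The series in Eqs. (E2) and (E3) show that $\Gamma=O(\sqrt\delta)$.

**Integer delay.** Let $\tilde\Sigma=\Sigma+\sqrt\delta\,\mathbb 1$. Comparison with a Gaussian density gives

$$h(\Theta')\le\tfrac12\ln\det(2\pi\tilde\Sigma)+\tfrac12\mathbb E\|\Theta'\|^2,\qquad \|x\|^2=x^T\tilde\Sigma^{-1}x.$$

We have $\mathbb E\|\Theta^n\|^2\le n$, and $w_j^2\le2.1\,\delta$ implies $\|\Theta'-\Theta^n\|^2\le2.1\,n\sqrt\delta$. The triangle inequality and the determinant limit in Eq. (A2), applied to both $\Sigma$ and $\tilde\Sigma$, give

$$\limsup_{n\to\infty}\frac{D_n}n\le\frac1{4\pi}\int_0^{2\pi}\ln\!\left(1+\frac{\sqrt\delta}{S(\omega)}\right)d\omega+\frac{\big(1+\sqrt{2.1}\,\delta^{1/4}\big)^2-1}2, \tag{C6}$$

uniformly in the noise. Since $\ln S$ is integrable, the right-hand side tends to zero by dominated convergence. This completes the proof of Theorem 1. $\square$

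### Appendix D. Unsmoothed min-entropy

Let $\mathbf a=(\pi/2,\dots,\pi/2)$ and $W=[-w_0,w_0]^n$. If $\Theta^n\in\mathbf a+W$, every sample falls in the top bin. Shifting the Gaussian density and using $W=-W$ gives

$$P(\Theta^n\in\mathbf a+W)=e^{-\mathbf a^T\Sigma^{-1}\mathbf a/2}\,\mathbb E\big[\cosh(\mathbf a^T\Sigma^{-1}\Theta^n);\,\Theta^n\in W\big]\ge e^{-\mathbf a^T\Sigma^{-1}\mathbf a/2}P(\Theta^n\in W).$$

The variable $\xi=\frac\pi{2\sigma^2}[\phi(n)-\phi(1-r)]$ has covariance $\pi/2$ with every $\Theta_j$, $1\le j\le n$. Projecting it onto their span gives

$$\mathbf a^T\Sigma^{-1}\mathbf a\le\mathrm{Var}\,\xi=\frac{\pi^2(n-1+r)}{4r\sigma^2}.$$

Šidák's inequality for centered Gaussian vectors [17] states that $P(\Theta^n\in W)\ge\prod_jP(|\Theta_j|\le w_0)$. Each factor equals $\mathrm{erf}\big(w_0/(\sqrt2\sigma)\big)$. Taking logarithms proves Proposition 3. $\square$

### Appendix E. Evaluation of the bounds

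The required averages follow from standard Fourier series and $\mathbb E\cos2\nu\Theta=e^{-2\nu^2\sigma^2}$. Let $(x)_\nu$ be the rising factorial and $a=(\sqrt{1+\delta}-\sqrt\delta)^2$. With $\Gamma(\cdot)$ denoting Euler's gamma function,

$$C(t)=\frac{\Gamma(\frac{1-t}2)}{\sqrt\pi\,\Gamma(1-\frac t2)}\left[1+2\sum_{\nu\ge1}(-1)^\nu\frac{(t/2)_\nu}{(1-t/2)_\nu}e^{-2\nu^2\sigma^2}\right], \tag{E1}$$

$$\mathbb E\ln\!\left(1+\frac\delta{\cos^2\Theta}\right)=-\ln a+2\sum_{\nu\ge1}(-1)^\nu\frac{1-a^\nu}\nu e^{-2\nu^2\sigma^2}, \tag{E2}$$

$$F(\theta)=\frac{1+2\sum_{\nu\ge1}(-a)^\nu\cos2\nu\theta}{\sqrt{\delta(1+\delta)}}. \tag{E3}$$

At the reported parameters $e^{-2\sigma^2}=0.673106$, so five terms suffice. Propositions 1 and 2, Eqs. (10), (14) and (E1), and the Gaussian tail bound give the following values.

| Quantity | Value or bound |
|---|---|
| $\ln(v/s^2)$ | between 0.46833 and 0.47310 |
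| $\log_2\sqrt{2\pi v}$ | between $-1.2011$ and $-1.1976$ |
| $\mathbb E\log_2\lvert\cos\Theta\rvert$ | $-0.16397$ |
| $\mu$ | $<4.44\times10^{-4}$ |
| $\Lambda$ | $<0.0061$ |
| $55\log_2(1+1/110)$ | $>0.7180$ |
| $5\log_2C(0.2)$ | $<0.1711$ |
| $\Lambda_1(0.2)$ | $<0.0125$ |
| Penalty in Eq. (15) | 22420 bits, or $<0.0214$ per sample |

Theorem 2 therefore permits $\ell/n=\log_2(1/\delta)-0.6881$, and $\log_2(1/\delta)-\mathcal R_0$ lies between 0.6401 and 0.6499. The remaining quantities depend on $\delta$.

| $\delta$ | $\log_2(1/\delta)$ | Eq. (E2) | $\mathbb EF$ | $\mathbb EF''$ | Gap $\Gamma$ |
|---|---|---|---|---|---|
| $2^{-7}$ | 7 | 0.0124 | 1.447 | 11.2 | $<0.023$ |
| 0.019045 | 5.7144 | 0.0282 | 1.369 | 8.1 | $<0.066$ |

Rounding lower bounds down and upper bounds up gives Table 1.

## References

1. Y. Gao et al., "Security evaluation of laser-phase-noise quantum random number generators with intrinsic correlations," arXiv:2607.13521 (2026).
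2. B. Qi, Y.-M. Chi, H.-K. Lo and L. Qian, Opt. Lett. **35**, 312 (2010).
3. F. Xu et al., Opt. Express **20**, 12366 (2012).
4. H. Zhou, X. Yuan and X. Ma, Phys. Rev. A **91**, 062316 (2015).
5. J. Liu et al., arXiv:2604.14511 (2026).
6. T. Gehring et al., Nat. Commun. **12**, 605 (2021).
7. C. Bruynsteen, T. Gehring, C. Lupo, J. Bauwelinck and X. Yin, PRX Quantum **4**, 010330 (2023).
8. B. C. Geiger and G. Kubin, "On the rate of information loss in memoryless systems," arXiv:1304.5075 (2013).
9. J. Magland, arXiv:2609.18784 (2026).
10. U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).
11. M. J. Golin, X. Yong and Y. Zhang, Discrete Math. **310**, 792 (2010); A. Mednykh and I. Mednykh, arXiv:1711.00175 (2017).
12. R. Renner and S. Wolf, "Smooth Rényi entropy and applications," Proc. IEEE ISIT (2004).
13. M. Tomamichel, C. Schaffner, A. Smith and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011).
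14. C. Abellán et al., Opt. Express **22**, 1645 (2014).
15. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
16. W. Ghang, Z. Martin and S. Waruhiu, "The sharp log-Sobolev inequality on a compact interval," Involve **7**, 181 (2014).
17. Z. Šidák, J. Am. Stat. Assoc. **62**, 626 (1967).
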